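\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The possible degrees of the Gauss map]{The possible degrees of the Gauss map of the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codogni, Grushevsky and Sernesi asked which integers occur as the degree of the Gauss map of the theta divisor of a $g$-dimensional principally polarised abelian variety. This degree is even and at most $g!$. We prove that, for any $\eps>0$ and all large $g$, every even integer between $2^{(1+\eps)g}$ and $2^{-\eps g}g!$ occurs. The stratification of the moduli space by this degree therefore has $g!\,2^{-o(g)}$ non-empty strata. We also construct theta divisors with only isolated singularities and at least $(g-1)!/2^{(g-1)/2}$ nodes, so that the known factorial bound on the number of isolated singular points is optimal up to an exponential factor.
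\end{abstract}
\maketitle

\section{Introduction}
Let $(A,\Theta)$ be a principally polarised abelian variety (ppav) of dimension $g\ge2$ over $\CC$. Translating tangent hyperplanes of $\Theta$ to the origin defines the Gauss map
$$\calG:\Theta\dashrightarrow\PP^{g-1},$$
and we call $\deg\calG$ the \emph{Gauss degree} of $(A,\Theta)$. It is zero for a decomposable ppav. Otherwise it is a positive even integer not exceeding $g!$, and it equals $g!$ exactly when $\Theta$ is smooth~\cite[Lemma~3.1]{CGS}. Every other value is thus produced by singularities of $\Theta$.

Codogni, Grushevsky and Sernesi showed that for $g=4$ all even numbers from $4$ to $24$ are Gauss degrees, and asked for the set of Gauss degrees when $g\geq5$~\cite[Question~1.7]{CGS}. Their examples are obtained by imposing one node at a time. Since the moduli space $\calA_g$ has dimension $g(g+1)/2$, that method can be expected to give only quadratically many values. Our main result answers the question for large $g$, apart from a range at each end.

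\begin{thm}\label{thm:main}
For every $\eps>0$ there is a $g_0$ with the following property. If $g\ge g_0$, then every even integer $d$ such that
$$
2^{(1+\eps)g}\le d\le 2^{-\eps g}\,g!
$$
is the Gauss degree of an indecomposable ppav of dimension $g$. This ppav can be chosen isogenous to a product of elliptic curves.
\end{thm}

The \emph{Gauss loci} of~\cite{CGS} are the sets
$$
G_d^{(g)}:=\lbrace (A,\Theta)\in\calA_g\,|\,\deg\calG\le d\rbrace .
$$
The theorem says that $G^{(g)}_d\setminus G^{(g)}_{d-2}$ is non-empty for all even $d$ in the stated range. As there are at most $g!/2+1$ different Gauss loci, we can count them up to a subexponential factor.

\begin{cor}\label{cor:count}
As $g\to\infty$, the number of distinct Gauss loci in $\calA_g$ is $g!\,2^{-o(g)}$.
\end{cor}

\begin{rem}
Up to the factor $2^{\eps g}$ and a constant, the endpoints in Theorem~\ref{thm:main} are the Gauss degree $2^{g-1}$ of a hyperelliptic Jacobian and the largest possible degree $g!$. We do not determine the Gauss degrees outside this range, and our argument requires $g_0$ to be very large. In particular we do not find the least positive Gauss degree. It is not always $2^{g-1}$: besides Varley's fourfold~\cite{Varley}, of Gauss degree $4$, there is a sixfold of Gauss degree $28$, see Example~\ref{ex:products}.
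\end{rem}

The main theorem of~\cite{CGS} implies that for $g\ge 3$ a theta divisor has at most $(g!-4)/2$ isolated singular points~\cite[Corollary~1.4]{CGS}. One of the ingredients of Theorem~\ref{thm:main} shows that a factorial is unavoidable in this bound.

\begin{thm}\label{thm:nodes}
For every $g\ge3$ there is a $g$-dimensional ppav whose theta divisor has only isolated singularities, of which at least
$$
\frac{(g-1)!}{2^{\lfloor (g-1)/2\rfloor}}
$$
are ordinary double points.
\end{thm}

Our theta divisors are given, on an isogenous product, by an equation $f_1(z_1)\cdots f_k(z_k)=1$, where each $f_i$ is the rational function defined by a polarisation of type $(1,\dots,1,2)$. In Section~\ref{sec:pencils} we express the Gauss degree as a main term minus a weighted count of the multiplicative relations among certain special values of the $f_i$. The formula needs no description of the singular locus, which in our examples is large. In Section~\ref{sec:nodes} we use the symmetric group to construct one function whose critical values have multiplicities ranging from $1$ to nearly the factorial of the dimension. In Section~\ref{sec:strata} these multiplicities serve as the place values of a numeral system, whose digits are prescribed by the moduli of a few elliptic curves.

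\subsection*{Related results and approaches}
The Gauss degrees of Jacobians go back to Andreotti~\cite{Andreotti}, and Verra~\cite{Verra} computed that of a general Prym variety. Codogni and Kr\"amer~\cite{CK} proved that the Gauss loci are closed and give a weak solution of the Schottky problem, as conjectured in~\cite{CGS}. The work closest to ours is that of Podelski. In~\cite{Po2} he computed Gauss degrees of bielliptic Prym varieties and described all Gauss degrees of fivefolds whose theta divisor has non-isolated singularities. In~\cite{Po1} he showed that a general member of Debarre's locus $\calA^2_{t,g-t}$ has Gauss degree $t!\,(g-t)!\,g$.

The product of pencils used below is an iteration of the gluing by which Debarre~\cite{Debarre} constructs these loci; for gluings of two or three elliptic curves along two-torsion see also~\cite{HLP}. Two ideas come from the study of nodal projective hypersurfaces. One is to separate variables and match critical values, as in Chmutov's examples~\cite{Chmutov}. The other is to obtain many nodes as an orbit of the symmetric group, as in~\cite{Goryunov,vS}.

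\medskip
The following parts of the original question remain open.
\begin{question}
Is the Gauss degree of every indecomposable ppav of dimension $g$ at least $2^{g-o(g)}$? Does the proportion of the even integers in $[0,g!]$ that are Gauss degrees tend to zero?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generalities about pencils and their polar curves}\label{sec:pencils}
We begin with the objects from which our ppav's are assembled.

\begin{df}[Pencil]
A \emph{pencil} of dimension $n\ge1$ is a quadruple $X=(B,f,\alpha,\beta)$. Here $B$ is an $n$-dimensional abelian variety, $f$ is a rational function on $B$ whose divisor of poles is ample with top self-intersection $2\cdot n!$, and $\alpha,\beta\in B$ are points of order two such that
$$
f(z+\alpha)=-f(z),\qquad f(z+\beta)=1/f(z).
$$
\end{df}

The divisors $D_v=\{f=v\}$, for $v\in\PP^1$, form a linear system without fixed components. The divisor $D_1$ is invariant under $\beta$, so it is the pullback of a divisor $\Theta_X$ on $B/\langle\beta\rangle$. This divisor is ample with $\Theta_X^n=n!$, hence it is a principal polarisation. In particular $D_1$ is reduced. For $n\geq2$ we write $d(X)$ for the Gauss degree of $\Theta_X$, which is an even integer. We will compute it on the other quotient $\bar B:=B/\langle\alpha\rangle$, to which the function $F:=f^2$ and the form $d\log f$ descend.

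We use two operations on pencils. The \emph{product} of the pencils $X_i=(B_i,f_i,\alpha_i,\beta_i)$, $i=1,\dots,k$, is
$$
X_1\cdots X_k:=\Big(\big(\textstyle\prod B_i\big)/\langle\alpha_i+\alpha_j\rangle_{i,j},\ \prod f_i(z_i),\ \alpha_1,\ \sum\beta_i\Big).
$$
It is a pencil: on $\prod B_i$, of dimension $n$, the divisor of poles has self-intersection $2^kn!$, and we divide by a group of order $2^{k-1}$. For the product we have $\bar B=\prod\bar B_i$ and $F=\prod F_i$. The \emph{rotation} of $X$ is the pencil
$$
X^*:=\Big(B,\ \frac{1-f}{1+f},\ \beta,\ \alpha\Big).
$$

\smallskip
Let $V=H^0(B,\Omega^1_B)$, and let $U\subset B$ be the open set on which $f$ is a smooth morphism to $\PP^1$. The conormal directions to the fibres of $f$ give a morphism $[df]\colon U\to\PP V$. For a general $\xi\in V$ we call the fibre $\Gamma$ over $[\xi]$ the \emph{polar curve}. We define a rational function $h$ on $\Gamma$ by the equality of cotangent vectors to $B$
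\begin{equation}\label{eq:h}
h\cdot d\log f=\xi .
\end{equation}

\begin{lm}\label{lm:polar}
The scheme $\Gamma$ is a non-empty smooth curve, and both $f$ and $h$ are non-constant on each of its components. If $n\ge2$, then $F-1$ has exactly $2d(X)$ zeros on $\Gamma/\langle\alpha\rangle$, and they are simple.
\end{lm}
\begin{proof}
By Stein factorisation the components of a general $D_v$ are algebraically equivalent to each other. They are therefore ample, and their Gauss maps are dominant~\cite[Section~4.4]{BL}. Hence $(f,[df])\colon U\to\PP^1\times\PP V$ is dominant and generically finite. So a general fibre of $[df]$ is a smooth curve, and $f$ is non-constant on its components. On the smooth completion of such a component $d\log f$ has a pole, while $\xi$ is holomorphic. Thus $h$, which is not identically zero, has a zero there and is non-constant.

The zeros of $F-1$ on $\Gamma/\langle\alpha\rangle$ correspond to the points of $\Gamma\cap D_1$. Since $D_1$ is reduced, $U\cap D_1$ is dense in $D_1$, so $\Gamma\cap D_1$ is a general fibre of the Gauss map of $D_1$. It is thus reduced of length $2d(X)$.
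\end{proof}

Let $C$ be the smooth completion of $\Gamma$, which may be disconnected. For $p\in C$ let $e_p\ge1$ be the ramification index of $f$ at $p$, and let $k_p-1\ge0$ be the order of vanishing of $\xi|_C$ at $p$. Restricting~\eqref{eq:h} to $C$ gives
\begin{equation}\label{eq:orders}
\ord_ph=\begin{cases}k_p&\text{if } f(p)\in\{0,\infty\},\\ k_p-e_p&\text{otherwise.}\end{cases}
\end{equation}
In particular $f$ is finite and non-zero wherever $h\neq0$, including at the poles of $h$. The translations by $\alpha$ and $\beta$ act freely on $C$ and preserve $h$. Let $N(X)$ be the degree of $h$ on $\bar C:=C/\langle\alpha\rangle$. We regard $F$ as an $N(X)$-valued algebraic function of $h$, and call its $N(X)$ Puiseux expansions at $h=0$, or at $h=\infty$, the \emph{sheets} at that point.

\begin{df}[Slopes and special values]
A sheet at $0$ has \emph{slope} $i$ if $F\sim ah^{2i}$ with $a\ne0$. If $P_i$ is the number of sheets of slope $i$, we put
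$$
P_X(x):=\sum_iP_ix^i,\qquad \Phi(P_X):=\sum_{i>0}iP_i .
$$
A sheet at $\infty$ has the form $F=c+ah^{-\nu}+\cdots$ with $c,a\neq0$. We call $c$ a \emph{special value} and $\nu$ the \emph{exponent} of the sheet. For $c\in\CC^*$, the \emph{multiplicity} $m_X(c)$ is the number of sheets at $\infty$ with limit $c$, and the \emph{weight} $w_X(c)$ is the sum of $\min(\nu,2)/2$ over these sheets.
\end{df}

By~\eqref{eq:orders}, the sheets on $C$, which are twice as many as those on $\bar C$, arise as follows.
\begin{itemize}
\item A zero or pole $p$ of $f$ gives $k_p$ sheets at $0$ of slope $\pm e_p/k_p$.
\item Any other point with $k_p>e_p$ gives $k_p-e_p$ sheets at $0$ of slope $0$.
\item Any other point with $k_p<e_p$ gives $e_p-k_p$ sheets at $\infty$, with limit $f(p)^2$ and exponent $e_p/(e_p-k_p)$.
\end{itemize}

\begin{lm}\label{lm:basic}
The invariants $P_X$, $m_X$, $w_X$ are independent of the general $\xi$, and have the following properties.
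\begin{enumerate}
\item They are invariant under $x\mapsto x^{-1}$ and $c\mapsto c^{-1}$. Moreover $P_X(1)=\sum_c m_X(c)=N(X)$ and $2\Phi(P_X)=\deg f|_C$.
\item We have $m_X(c)/2\le w_X(c)\le m_X(c)$. If $m_X(c)=1$, then $w_X(c)=1$.
\item We have $P_{XY}=P_XP_Y$ and $m_{XY}(c)=\sum_{c'c''=c}m_X(c')m_Y(c'')$.
\end{enumerate}
\end{lm}
\begin{proof}
Take a smooth projective birational model $\tilde B\to B$ on which $f$, $[df]$ and the map $\gamma=d\log f\colon B\dashrightarrow V\subset\PP(V\oplus\CC)$ are morphisms. Then $C$ is a general fibre of $\tilde B\to\PP V$, and the poles of $h$ lie in $\gamma^{-1}(0)$. Along this closed set the one-form $d\log f$ on $\tilde B$ is holomorphic and vanishes, so $f$ takes finitely many values on it. Hence the special values lie in a finite set independent of $\xi$. The remaining data are constructible functions of $\xi$, so they are generically constant.

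Part (1) follows from the action of $\beta$ and the list above. The list also shows that every exponent is greater than $1$. If only one sheet has limit $c$, then it is a power series in $h^{-1}$, so its exponent is at least $2$. This gives (2). For a product, equation~\eqref{eq:h} splits into the equations for the two factors, with the same $h$. So the sheets of $XY$ are the products of a sheet of $X$ and a sheet of $Y$, which gives (3).
\end{proof}

\begin{example}[Elliptic pencils]\label{ex:elliptic}
For $S\in\CC\setminus\{0,\pm1\}$ consider the elliptic curve $y^2=(t^2-S)(t^2-S^{-1})$. The involutions $(t,y)\mapsto(-t,-y)$ and $(t,y)\mapsto(1/t,-y/t^2)$ preserve $dt/y$, so they are translations. Together with $f=t$ they define a pencil $E(S)$. For $\xi=\lambda\,dt/y$ we have $h=\lambda t/y$, that is,
\begin{equation}\label{eq:elliptic}
F+F^{-1}=S+S^{-1}+\lambda^2h^{-2}.
\end{equation}
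The two sheets at $0$ are $F\sim(\lambda/h)^{\pm2}$, so $P_{E(S)}=x+x^{-1}$. The two sheets at $\infty$ are
$$
F=S^{\pm1}\Big(1\pm\frac{\lambda^2}{S-S^{-1}}\,h^{-2}+\cdots\Big).
$$
\end{example}

An elliptic factor provides the free parameter $\lambda$, which is enough to exclude all accidental cancellations.

\begin{thm}[Formula for the Gauss degree]\label{thm:formula}
Let $Y$ be a pencil, and let $X=Y\cdot E(S_1)\cdots E(S_r)$ with $r\ge1$. Then
$$
d(X)=\Phi(P_X)-\sum_{\epsilon\in\{\pm1\}^r}w_Y\big(S_1^{\epsilon_1}\cdots S_r^{\epsilon_r}\big).
$$
Moreover, no sheet of $X$ at $0$ has limit $1$, and a sheet of $X$ at $\infty$ whose factor from $Y$ has exponent $\nu$ has exponent $\min(\nu,2)$.
\end{thm}
\begin{proof}
Suppose first that $r=1$. Fix a general form for $Y$, and then choose $\lambda$ general. A sheet of $X$ of slope $0$ has limit $a\lambda^{\pm2}$ with $a$ independent of $\lambda$, so this limit is not $1$. The claim on exponents follows from the expansion in Example~\ref{ex:elliptic}, because for general $\lambda$ the terms in $h^{-2}$ do not cancel. It implies
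\begin{equation}\label{eq:weights}
w_X(c)=w_Y(cS_1)+w_Y(cS_1^{-1}).
\end{equation}

Let $R(h)\in\CC(h)$ be the norm of $F-1$, that is, its product over all sheets. It is non-zero because no sheet at $0$ has limit $1$. Its only pole is at $h=0$, and has order $2\Phi(P_X)$. At $h=\infty$ it vanishes to order $2w_X(1)$. Hence $F-1$ has $2\Phi(P_X)-2w_X(1)$ zeros on the part of $\bar C$ where $h\in\CC^*$, counted with multiplicity.

These include all zeros on $\Gamma/\langle\alpha\rangle$, and we claim that there are no others. The polar curve of $E(S_1)$ misses only points where $h=\infty$. So a point of $\bar C$ outside $\Gamma/\langle\alpha\rangle$ with $h=h_0\in\CC^*$ lies over one of the finitely many points added to complete the polar curve of $Y$. At such a point $h_0$ and the value of $F_Y$ are independent of $\lambda$, while by~\eqref{eq:elliptic} the values of $F_{E(S_1)}$ over $h_0$ vary with $\lambda$. So the product of these values is not $1$. Lemma~\ref{lm:polar} now gives $d(X)=\Phi(P_X)-w_X(1)$.

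For arbitrary $r$, apply this to the last factor, and use~\eqref{eq:weights} and the claim on exponents repeatedly.
\end{proof}

\begin{example}\label{ex:products}
For $X=E(S_1)\cdots E(S_g)$ the theorem gives
$$
d(X)=g\binom{g-1}{\lfloor g/2\rfloor}-\#\big\{\epsilon\in\{\pm1\}^g\,\big|\,S_1^{\epsilon_1}\cdots S_g^{\epsilon_g}=1\big\}.
$$
If $g$ is even and all $S_i$ equal $\sqrt{-1}$, then half of the sign vectors are counted. For $g=4$ we get $12-8=4$, so by~\cite[Proposition~4.2]{CGS} this is Varley's fourfold. For $g=6$ we get $60-32=28$.
\end{example}

The curve $C$ and the numbers $e_p,k_p$ are the same for $X$ and $X^*$. For $v\in\PP^1$ put
$$
\mu(v):=\sum_{f(p)=v}\max(e_p-k_p,0).
$$
By the list of sheets, $\mu(v)=m_X(v^2)$ for $v\in\CC^*$, and
\begin{equation}\label{eq:mu0}
\mu(0)=\mu(\infty)=2\sum_{i>1}(i-1)P_i .
\end{equation}

\begin{prop}[Rotation]\label{prop:rotation}
Let $X$ be as in Theorem~\ref{thm:formula}. Assume that all its slopes are integers, and that all its sheets at $\infty$ with limit $1$ have exponent $2$. Then
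$$
P_{X^*}=P_0+\big(\Phi(P_X)-m_X(1)\big)(x+x^{-1})+\tfrac12m_X(1)\,(x^2+x^{-2}),
$$
where $P_0$ is the constant term of $P_X$. For every $v\in\PP^1\setminus\{\pm1\}$ we have
$$
m_{X^*}\Big(\Big(\frac{1-v}{1+v}\Big)^2\Big)=\mu(v).
$$
\end{prop}
\begin{proof}
The second formula is the list of sheets applied to $X^*$. No point with $k_p>e_p$ lies over $f=0,\infty$, since the slopes are integers. None lies over $f=\pm1$, by Theorem~\ref{thm:formula}. So $X$ and $X^*$ have equally many sheets of slope $0$.

The sheets of $X^*$ of positive slope come from the points with $f(p)=1$. At such a point either $e_p=k_p$, or $e_p/(e_p-k_p)=2$, that is, $e_p=2k_p$. The slope is accordingly $1$ or $2$. Over the points of the second kind $\sum k_p=\mu(1)$, so $X^*$ has $m_X(1)/2$ sheets of slope $2$. The number of sheets of slope $1$ is then determined by $\Phi(P_{X^*})=\frac12\deg f|_C=\Phi(P_X)$.
\end{proof}

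Thus rotation turns the slopes greater than $1$ into a special value, namely $1$, which can have very large multiplicity. We finally consider the least degenerate pencils. We call a pencil of dimension $n\geq 2$ \emph{smooth} if $D_0$ and $D_\infty$ are smooth and meet transversally.

\begin{prop}\label{prop:smooth}
If $X$ is a smooth pencil of dimension $n$, then
$$P_X=n!\,(x+x^{-1}+n-1).$$
The function $F$ has finitely many critical points on the open set $\bar B^\circ\subset\bar B$ where it is regular and non-zero, and $m_X(c)$ is the sum of the Milnor numbers of those with critical value $c$.
\end{prop}
\begin{proof}
The divisors $D_0$ and $D_\infty$ descend to smooth transversal theta divisors $\Theta_0$ and $\Theta_\infty$ on $\bar B$, with the same class $\theta$. Their complement $\bar B^\circ$ is affine. As $d\log f$ has residues $\pm1$ along them, the map $\gamma=d\log f\colon\bar B^\circ\to V$ is proper, hence finite. Its degree is
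$$
c_n\big(\Omega^1_{\bar B}(\log(\Theta_0+\Theta_\infty))\big)=\int_{\bar B}(1-\theta)^{-2}=(n+1)!,
$$
so $N(X)=(n+1)!$. As $h\to\infty$ the solutions of $\gamma(z)=\xi/h$ converge to the critical points, and the number converging to a given one is its Milnor number.

A general $D_v$ is smooth, by Bertini's theorem and transversality. So its Gauss map has degree $2\cdot n!$, and $\deg f|_C=2\cdot n!$. Since $D_0$ is also smooth, $f$ has $2\cdot n!$ zeros on $\Gamma$ itself, and thus no others on $C$. At a zero on $\Gamma$ the form $\xi|_C$ is a unit times $df$, so $e_p=k_p=1$. Hence there are $n!$ sheets of each of the slopes $\pm1$, and the other sheets have slope $0$.
\end{proof}

For a product of smooth pencils of dimensions $t$ and $g-t$ we get $\Phi(P_X)=t!\,(g-t)!\,g$, which agrees with the degree found in~\cite{Po1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Theta divisors with many isolated singular points}\label{sec:nodes}
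In this section we construct smooth pencils invariant under the symmetric group, and prove Theorem~\ref{thm:nodes}. The pencils are small deformations of a power of an elliptic pencil, and we first study the local model of the deformation. For a function $p$ of a real variable $y$ write
$$
\langle p\rangle:=\frac1{\sqrt{2\pi}}\int_\RR p(y)\,e^{-y^2/2}\,dy ,
$$
and for $a\ge0$ put
$$
H_a(u_1,\dots,u_a):=\big\langle (y+u_1)\cdots(y+u_a)\big\rangle .
$$
This is a symmetric polynomial with integer coefficients, and $H_0=1$.

\begin{lm}\label{lm:hermite}
The polynomial $H_a$ has the following properties.
\begin{enumerate}
\item It does not vanish at any of its critical points.
\item It has finitely many critical points, and the sum of their Milnor numbers is at most $a^a$. Its critical values are algebraic numbers.
\item If $a$ is even, it has a non-degenerate critical point whose coordinates are $a/2$ distinct numbers, each taken twice.
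\end{enumerate}
\end{lm}
\begin{proof}
We may assume $a\ge1$. Given $u$, let $p=\prod(y+u_i)$, so that $H_a(u)=\langle p\rangle$ and $\partial_iH_a(u)=\langle p/(y+u_i)\rangle$.

(1) Let $q$ be the monic square-free polynomial with the same roots as $p$, let $l=\deg q$, and put $R=p/q$. The polynomials $q$ and $q/(y+u_i)$ span all polynomials of degree at most $l$. So if $H_a$ and $dH_a$ vanish at $u$, then $\langle Rs\rangle=0$ whenever $\deg s\le l$. Integration by parts gives $\langle yT-T'\rangle=0$ for every polynomial $T$. Take $T=y^jp$ with $j\ge0$. Since $R$ divides $p'$, the polynomial $yT-T'$ is $R$ times a monic polynomial of degree $l+1+j$. Hence $\langle Rs\rangle=0$ for every polynomial $s$. For $s=\bar R$ this is absurd.

(2) Suppose that there is an unbounded sequence of critical points $u^{(k)}$. We may assume that $u_i^{(k)}$ converges to $u_i$ for $i$ in a set $I$, and tends to infinity for $i$ in the non-empty complement $I'$. For $i\in I'$ replace the $i$-th variable by $u_i^{(k)}v_i$, and divide $H_a$ by $\prod_{i\in I'}u_i^{(k)}$. The resulting polynomials converge to $H_{|I|}(v_I)\prod_{i\in I'}v_i$. So this limit has a critical point at $(u_I,1,\dots,1)$, which means that $H_{|I|}$ and its differential vanish at $u_I$. This contradicts (1). The critical set is thus bounded, hence finite, and the bound follows from B\'ezout's theorem. The critical values are algebraic because $H_a$ has integer coefficients.

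(3) Let $q$ be the monic Hermite polynomial of degree $a/2$. Its roots are real and simple, and $\langle qs\rangle=0$ whenever $\deg s<a/2$. Choose $u$ with $p=q^2$. Each $p/(y+u_i)$ is $q$ times a polynomial of smaller degree, so $u$ is critical. The Hessian has zero diagonal, and its other entries are $\langle p/((y+u_i)(y+u_j))\rangle$. If $u_i\neq u_j$, this vanishes for the same reason. If $u_i=u_j$, it is the mean of the square of a non-zero real polynomial, hence positive. So the Hessian is invertible.
\end{proof}

\begin{prop}\label{prop:symmetric}
For every $n\ge2$ there is a smooth pencil $Y_n$ of dimension $n$ with special values $c_a$, indexed by the even integers $0\le a\le n$, such that
$$
2^{-a/2}\,\frac{n!}{(n-a)!}\ \le\ m_{Y_n}(c_a)\ \le\ 3^a\,\frac{n!}{(n-a)!}.
$$
The lower bound holds already for the number of non-degenerate critical points of $F$ with value $c_a$. Moreover $|c_a|<1$ for $a>0$, and the underlying abelian variety is isogenous to a product of elliptic curves.
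\end{prop}
\begin{proof}
\emph{Step 1: the pencil.}
Let $\vartheta(z)=\sum_{m\in\ZZ}\exp(\pi i m^2\tau+2\pi imz)$, where $\tau$ is chosen so that $s:=\vartheta(\frac12)/\vartheta(0)$ is transcendental. Put $\varphi(z)=\vartheta(z+\frac12)/\vartheta(z)$, and let $\Pi$ be the parallelogram $[-\frac14,\frac34]+\tau[-\frac14,\frac34]$. In $\Pi$ the function $\vartheta(z)$ vanishes only at $\zeta=(1+\tau)/2$, and $\vartheta(z+\frac12)$ only at $\zeta'=\tau/2$; both zeros are simple. The form $d\log\varphi$ on $\CC/(\ZZ+\tau\ZZ)$ has two simple poles, and it vanishes at $0$ and $\frac12$ because $\varphi$ is even and $1$-periodic. So these are the only critical points of $\varphi$ in $\Pi$. They are non-degenerate, with values $s$ and $s^{-1}$.

For $\delta>0$ let $\Omega$ be the $n\times n$ period matrix obtained from $\tau\cdot\mathrm{Id}$ by adding $2\pi i\delta^2$ to every entry. Since $\langle\exp(2\pi i\delta My)\rangle=\exp(-2\pi^2\delta^2M^2)$, its Riemann theta function is
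\begin{equation}\label{eq:theta}
\theta(z)=\big\langle\vartheta(z_1+\delta y)\cdots\vartheta(z_n+\delta y)\big\rangle .
\end{equation}
Let $\beta=(\frac12,\dots,\frac12)$ and $f(z)=\theta(z+\beta)/\theta(z)$. This function is symmetric in the $z_i$ and $\ZZ^n$-periodic, and it satisfies
$$
f(z+\beta)=1/f(z),\qquad f(z+\Omega m)=(-1)^{\sum m_i}f(z)\quad(m\in\ZZ^n).
$$
So $f$ is a rational function on an \'etale double cover $B$ of $\bar B=\CC^n/(\ZZ^n+\Omega\ZZ^n)$; let $\alpha$ generate the kernel of $B\to\bar B$. The matrix $\Omega$ is diagonalisable over the rationals, so $\bar B$ is isogenous to a product of elliptic curves. We will show that $Y_n=(B,f,\alpha,\beta)$ has the required properties when $\delta$ is small.

\smallskip
\emph{Step 2: rescaling.}
Take any sequence of values of $\delta$ tending to $0$, and for each of them a point $z^\delta\in\bar B$, represented in $[-\frac14,\frac34]^n+\Omega[-\frac14,\frac34]^n$. After passing to a subsequence, the indices split into five sets as follows.
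\begin{itemize}
\item For $i\in I$ the ratio $(z_i^\delta-\zeta)/\delta$ converges. We substitute $z_i=\zeta+\delta u_i$.
\item For $i\in I'$ this ratio tends to infinity, but $z_i^\delta\to\zeta$. We substitute $z_i=\zeta+(z_i^\delta-\zeta)u_i$.
\item The sets $J$ and $J'$, and their substitutions, are defined in the same way with $\zeta'$ in place of $\zeta$.
\item For $i\in R$ the coordinate $z_i^\delta$ converges in $\Pi\setminus\{\zeta,\zeta'\}$. We put $z_i=u_i$.
\end{itemize}
In the new coordinates the points $z^\delta$ converge to a point $u^0$, with $u^0_i=1$ for $i\in I'\cup J'$. Divide $\theta(z)$ by the product of the scaling factors for $i\in I\cup I'$, and $\theta(z+\beta)$ by the product of those for $i\in J\cup J'$. Call the results $g_\infty$ and $g_0$. The function $\vartheta$ and its derivative are bounded on horizontal strips, so dominated convergence applies to~\eqref{eq:theta}. It shows that $g_\infty$ and $g_0$ converge locally uniformly to
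\begin{align*}
G_\infty&=\vartheta'(\zeta)^{|I\cup I'|}\,\vartheta(\zeta')^{|J\cup J'|}\,H_{|I|}(u_I)\prod_{i\in I'}u_i\prod_{i\in R}\vartheta(u_i),\\
G_0&=\vartheta'(\zeta)^{|J\cup J'|}\,\vartheta(\zeta')^{|I\cup I'|}\,H_{|J|}(u_J)\prod_{i\in J'}u_i\prod_{i\in R}\vartheta(u_i+\tfrac12).
\end{align*}
Near $u^0$ these are units times $H_{|I|}(u_I)$ and $H_{|J|}(u_J)$, which involve disjoint sets of variables. By Lemma~\ref{lm:hermite}(1):
\begin{itemize}
\item[$(\dagger)$] those of the functions $G_0,G_\infty$ which vanish at $u^0$ have linearly independent differentials at $u^0$.
\end{itemize}
If $z^\delta$ were singular points or points of tangency of the divisors of $\theta(z)$ and $\theta(z+\beta)$, then $(\dagger)$ would fail in the limit. So for small $\delta$ these two theta divisors are smooth and transversal, and $Y_n$ is a smooth pencil.

\smallskip
\emph{Step 3: limits of critical points.}
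Now let the $z^\delta$ be critical points of $F$ on $\bar B^\circ$, so that $g_0\,dg_\infty=g_\infty\,dg_0$ at $z^\delta$. We may assume that the values $(g_0:g_\infty)$ at $z^\delta$ converge to $(b_0:b_\infty)\in\PP^1$. Then $b_0\,dG_\infty=b_\infty\,dG_0$ at $u^0$. If both $G_0$ and $G_\infty$ vanish at $u^0$, this contradicts $(\dagger)$. If only $G_0$ vanishes, then $b_0=0$ and $dG_0=0$, which again contradicts $(\dagger)$; the same holds for $G_\infty$.

So neither function vanishes, and $u^0$ is a critical point of $\log(G_0/G_\infty)$. This forces $I'=J'=\emptyset$. It also shows that $u^0_I$ and $u^0_J$ are critical points of $H_{|I|}$ and $H_{|J|}$, and that $u^0_i\in\{0,\frac12\}$ for $i\in R$. If $n_+$ of the latter coordinates equal $0$ and $n_-$ equal $\frac12$, then
\begin{equation}\label{eq:value}
f(z^\delta)\sim(\kappa\delta)^{|J|-|I|}\,\frac{H_{|J|}(u^0_J)}{H_{|I|}(u^0_I)}\,s^{\,n_+-n_-},\qquad \kappa:=\frac{\vartheta'(\zeta)}{\vartheta(\zeta')}.
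\end{equation}

\smallskip
\emph{Step 4: counting.}
Fix an even $a$. For a set $J$ of $a$ indices use the coordinates $z_i=\zeta'+\delta u_i$ for $i\in J$ and $z_i=u_i$ for $i\notin J$. Near $\CC^J\times\{0\}$ the function $(\kappa\delta)^{-a}f$ converges locally uniformly, as $\delta\to0$, to
\begin{equation}\label{eq:model}
H_a(u_J)\prod_{i\notin J}\varphi(u_i).
\end{equation}
By Lemma~\ref{lm:hermite}(3) this function has a non-degenerate critical point $(u_J,0)$ whose coordinates in $J$ come in distinct pairs. It persists to a non-degenerate critical point of $f$, and we let $c_a$ be the value of $F$ there. For $a>0$ we have $c_a\to0$. For small $\delta$, permuting the coordinates gives at least $n!/((n-a)!\,2^{a/2})$ distinct non-degenerate critical points in $\bar B$ with the same value. This is the lower bound.

For the upper bound, take a sequence of critical points with $F(z^\delta)=c_a$, and compare the asymptotics~\eqref{eq:value} of the two sides. We get $|J|-|I|=a$. Since the critical values in Lemma~\ref{lm:hermite} are algebraic and $s$ is not, we also get $n_+-n_-=n-a$. But $n_++n_-=n-a-2|I|$, so $I=\emptyset$ and $n_-=0$. Therefore, for small $\delta$, every critical point with value $c_a$ is as close as we wish to a critical point $(u_J,0)$ of one of the $\binom na$ functions~\eqref{eq:model}. The Milnor number of such a point is that of $H_a$ at $u_J$. By conservation of Milnor numbers, Proposition~\ref{prop:smooth} and Lemma~\ref{lm:hermite}(2),
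$$
m_{Y_n}(c_a)\le\binom na a^a\le 3^a\,\frac{n!}{(n-a)!},
$$
where $0^0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
Let $n=g-1$ and $a=2\lfloor n/2\rfloor$, and put $M=n!/2^{a/2}$. Since $0<|c_a|<1$, we can form $X=Y_n\cdot E(c_a)$. Let $B$ and $E$ be the abelian varieties of the two factors, and $f$ and $t$ their functions. Under an isogeny of degree four, $\Theta_X$ pulls back to the divisor $D=\{f(z)t(y)=1\}$ on $B\times E$.

The fibre of $D$ over $y\in E$ is $D_{1/t(y)}$. As $Y_n$ is smooth, this fibre is smooth along $D_0\cap D_\infty$, and it is smooth everywhere if $t(y)\in\{0,\infty\}$. So the singular points of $D$ are the pairs $(z,y)$ of critical points of $f$ and $t$ with finite non-zero values satisfying $f(z)t(y)=1$. There are finitely many of them, and such a pair is an ordinary double point when $z$ is non-degenerate.

The critical values of $t$ are the four numbers $\pm c_a^{\pm1/2}$. By Proposition~\ref{prop:symmetric} and the symmetries $\alpha$ and $\beta$, each of them is the value of $f$ at $M$ or more non-degenerate critical points in $B$. So $D$ has at least $4M$ ordinary double points, and $\Theta_X$ has at least $M$.
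\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The non-empty Gauss strata}\label{sec:strata}
We now prove Theorem~\ref{thm:main} by adjusting the two terms of Theorem~\ref{thm:formula} separately. We first show that the correction term can be any even number in a long interval, provided that multiplicities of all orders of magnitude are available.

\begin{df}[Dense and concentrated pencils]
A pencil $X$ is \emph{$K$-dense} if for every real $y\in[1,N(X)]$ there is a special value $c$ with $y/K\le m_X(c)\le y$. It is \emph{$T$-concentrated} if there is a special value $c$ with $m_X(c)\ge N(X)/T$.
\end{df}

A $K$-dense pencil has a special value of multiplicity one. Conversely, a pencil $X$ with such a value is $N(X)$-dense.

\begin{prop}[Intervals of Gauss degrees]\label{prop:fine}
Let $k\ge1$ and $J\ge3$ be integers, and let $X$ be a $2^k$-dense pencil with $N(X)\le2^{kJ}$. Put
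$$
p=J+4k+3,\qquad d_0=\Phi\big(P_X\cdot(x+x^{-1})^p\big).
$$
For every integer $M$ with $0\le M\le N(X)$ there are $S_1,\dots,S_p$ such that
$$
d\big(X\cdot E(S_1)\cdots E(S_p)\big)=d_0-2M .
$$
In particular $d_0$ is an even integer.
\end{prop}
\begin{proof}
For $j=1,\dots,J$ let $y_j=\min(2^{k(j-1)},N(X))$. Choose a special value $c_j$ with $2^{-k}y_j\le m_X(c_j)\le y_j$, and put $w_j=w_X(c_j)$. By Lemma~\ref{lm:basic},
\begin{equation}\label{eq:wj}
w_1=1,\qquad 2^{-k-1}y_j\le w_j\le y_j .
\end{equation}
We claim that for any integers $0\le r_j\le2^{2k+1}$ we can obtain the degree $d_0-2\sum r_jw_j$.

Let $q,t\in\CC$ be algebraically independent over the field generated by the special values of $X$. We take the following $p$ parameters:
\begin{itemize}
\item the numbers $q^{2^i}$ for $i=0,\dots,2k$, each of them twice;
\item for $j=1,\dots,J$, a square root of $t\,c_j^{-1}q^{-2(r_j-1)}$;
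\item a last parameter $S_p$, chosen so that $S_1\cdots S_p=t$.
\end{itemize}
They are all transcendental; for $S_p$ this holds because $t$ appears in $S_p^2$ with exponent $2-J\neq 0$. Consider a sign vector $\epsilon$ with $\epsilon_p=1$. Its minus signs in the first group are the binary digits of two integers $0\le u,u'<2^{2k+1}$. Those in the second group form a subset $T\subset\{1,\dots,J\}$. We have
$$
S_1^{\epsilon_1}\cdots S_p^{\epsilon_p}=t^{1-|T|}\,q^{-2(u+u')}\prod_{j\in T}c_j\,q^{2(r_j-1)}.
$$
This is a special value of $X$ if and only if $T=\{j\}$ for some $j$ and $u+u'=r_j-1$, and then it equals $c_j$. For each $j$ there are exactly $r_j$ such pairs $(u,u')$. The sign vectors with $\epsilon_p=-1$ give the inverse values, which have the same weights. Theorem~\ref{thm:formula} now proves the claim.

Gauss degrees are even, so the claim shows that $d_0$ is even and that all $w_j$ are integers. It remains to write $M=\sum r_jw_j$. Divide $M$ with remainder by $w_J$, then divide the remainder by $w_{J-1}$, and so on. The number divided by $w_j$ is at most $2^ky_j$, because $M\le2^ky_J$ and $w_{j+1}\le y_{j+1}\le2^ky_j$. By~\eqref{eq:wj} each quotient $r_j$ is at most $2^{2k+1}$, and the last remainder is zero.
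\end{proof}

Dense pencils of large dimension are built from smaller ones by the next lemma.

\begin{lm}\label{lm:absorb}
Let $X$ be $K$-dense, and let $Z$ be $K'$-dense and $T$-concentrated, with $K'\le N(X)$. Assume that the products $cc'$, with $c$ a special value of $X$ and $c'$ a special value of $Z$, are pairwise distinct. Then $XZ$ is $KT$-dense.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:basic}(3) the multiplicities of $XZ$ are the products of those of $X$ and $Z$. Let $1\le y\le N(X)N(Z)$, and let $m'$ be the largest multiplicity of $Z$ not exceeding $y$. If $y\le N(Z)$, then $y/m'\le K'\le N(X)$. Otherwise $m'\ge N(Z)/T$, so $y/m'\le TN(X)$. In both cases $y':=\min(y/m',N(X))$ is at least $y/(m'T)$. Take a multiplicity $m$ of $X$ with $y'/K\le m\le y'$. Then $y/(KT)\le mm'\le y$.
\end{proof}

We use three kinds of factors, each depending on a very general parameter $q\in\CC$:
\begin{align*}
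E_\ell&:=E(q)^\ell, &&\ell\ge1,\\
W_n&:=\big(Y_n\cdot E(q^2)\big)^*, &&n\ge2,\\
Z_{b,r}&:=\Big(E\big(q^{2(r-2^b)}\big)\cdot\prod_{i=0}^{b-1}E\big(q^{2^i}\big)^2\Big)^*, &&b\ge1,\quad 0\le r<2^b .
\end{align*}
Their dimensions are $\ell$, $n+1$ and $2b+1$. Put
$$
\Phi_b:=\Phi\big((x+x^{-1})^{2b+1}\big)=(2b+1)\binom{2b}b,
$$
and note that $\frac32\cdot4^b\le\Phi_b\le(2b+1)4^b$.

\begin{lm}\label{lm:blocks}
In each of these families, the ratio of two distinct special values is a non-constant rational function of $q$. Moreover:
\begin{enumerate}
\item $P_{E_\ell}=(x+x^{-1})^\ell$, and $E_\ell$ is $(\ell+1)$-dense and $(\ell+1)$-concentrated;
\item $P_{W_n}=(n+1)!\,(x+x^{-1})+2\cdot n!$, and $W_n$ is $10^n$-dense and $(n+2)$-concentrated;
\item $P_{Z_{b,r}}=(\Phi_b-2r)(x+x^{-1})+r(x^2+x^{-2})$, and $Z_{b,r}$ is $2\Phi_b$-dense and $3$-concentrated.
\end{enumerate}
\end{lm}
\begin{proof}
The special values of $E_\ell$ are the $q^{\ell-2j}$, with multiplicities $\binom\ell j$. This gives all assertions on $E_\ell$.

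By Proposition~\ref{prop:smooth}, the pencil $Y_n\cdot E(q^2)$ has
$$
P=n!\,\big(x^2+x^{-2}+(n-1)(x+x^{-1})+2\big),\qquad\Phi(P)=(n+1)!.
$$
Its special values $cq^{\pm2}$ are distinct and different from $1$, with multiplicities $m_{Y_n}(c)$. Proposition~\ref{prop:rotation} gives $P_{W_n}$, so $N(W_n)=2(n+2)\,n!$. Together with~\eqref{eq:mu0}, it shows that the multiplicities of $W_n$ are those of $Y_n$ and $2\cdot n!$. Thus $W_n$ is $(n+2)$-concentrated. By Proposition~\ref{prop:symmetric}, in the sequence
$$
1=m_{Y_n}(c_0),\ m_{Y_n}(c_2),\ \dots,\ m_{Y_n}(c_{2\lfloor n/2\rfloor}),\ N(W_n)
$$
each term is at most $n^2(3\sqrt2)^n\le10^n$ times the preceding one. So $W_n$ is $10^n$-dense.

Before rotation, the product defining $Z_{b,r}$ has $P=(x+x^{-1})^{2b+1}$. Its sheets at $\infty$ have exponent $2$, and their limits are $q^{\pm2(r-1-u-u')}$ with $0\le u,u'<2^b$. So the value $1$ has multiplicity $2r$, and Proposition~\ref{prop:rotation} gives $P_{Z_{b,r}}$. In particular $N(Z_{b,r})\le2\Phi_b$. The two extreme values, for which $u=u'=2^b-1$, have multiplicity one, so $Z_{b,r}$ is $2\Phi_b$-dense. By~\eqref{eq:mu0} it also has a special value of multiplicity $2\Phi_b-2^{2b+1}\ge2\Phi_b/3$.

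Finally, every special value of $W_n$ or $Z_{b,r}$ has the form $(1-v)^2/(1+v)^2$, where $v$ is zero or a constant times $q^j$ with $j\neq0$. All these functions tend to $1$ as $q\to0$. So two of them with constant ratio are equal.
\end{proof}

By the first assertion of the lemma, the last hypothesis of Lemma~\ref{lm:absorb} holds for any given $X$ when $Z$ is one of these factors and its parameter is very general. The factors $Z_{b,r}$ are there to adjust the main term of Theorem~\ref{thm:formula}. Put
$$
\sigma(b):=2\cdot4^{-b},\qquad \rho(b):=\frac{2^{-b}}{8b+4}.
$$

\begin{lm}\label{lm:coarse}
Let $R=(x+x^{-1})^pQ$, where $p\ge100$ and $Q(x)=Q(x^{-1})$ is a non-zero Laurent polynomial with non-negative coefficients. Then $\Phi(R)\ge R(1)/4$. The sequence $\log\Phi(R\,P_{Z_{b,r}})$, for $r=0,\dots,2^b-1$, is decreasing. It decreases by at most $\sigma(b)$ at each step, and by at least $\rho(b)$ in total.
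\end{lm}
\begin{proof}
Each coefficient $R_i$ is at most $2^{-p}\binom p{\lfloor p/2\rfloor}R(1)\le R(1)/10$. Hence
$$
\Phi(R)\ge\tfrac12\big(R(1)-R_0\big)\ge\tfrac9{20}R(1).
$$
From $\Phi(R)=\frac12\sum_i|i|R_i$ we compute
\begin{align*}
\Phi\big((x+x^{-1})R\big)&=2\Phi(R)+R_0,\\
\Phi\big((x^2+x^{-2}-2x-2x^{-1})R\big)&=-2\Phi(R)+2R_1 .
\end{align*}
By Lemma~\ref{lm:blocks}(3) it follows that
$$
\Phi(R\,P_{Z_{b,r}})=\big(2\Phi(R)+R_0\big)(\Phi_b-\eta r),\qquad \eta:=\frac{2\Phi(R)-2R_1}{2\Phi(R)+R_0}\in\big[\tfrac12,1\big].
$$
So one step decreases the logarithm by at most $1/(\Phi_b-2^b)\le\sigma(b)$, and the total decrease is at least $(2^b-1)/(2\Phi_b)\ge\rho(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout the proof $g$ is large, and the asymptotic estimates are uniform in all other choices.

\smallskip
\emph{Step 1: the dimensions of the factors.}
Put
$$
L=\lfloor(\log g)^{2/3}\rfloor,\quad k=\lceil4g/L^2\rceil,\quad J=\lceil(\log g)^3\rceil,\quad p=J+4k+3 .
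$$
Let $t=\lceil(\log g)^2\rceil$. Define $b_1=\dots=b_t=20$, and continue by $b_{i+1}=\lfloor3b_i/2\rfloor$ up to the first term $b_s\ge p$. Then $s=O((\log g)^2)$, and
$$
g':=p+\sum_{i=1}^s(2b_i+1)=O(g/L^2)=o(g/\log g).
$$
For $b\ge20$ we have $2^{b/2}\ge24b+8$, and therefore
\begin{equation}\label{eq:overlap}
\rho(b_{i+1})\ge\sigma(b_i)\qquad\text{for } t\le i<s .
\end{equation}
For an integer $n$ put
$$
n'=\lfloor n/L\rfloor,\qquad n''=\lfloor n/L^2\rfloor,\qquad \ell=g-g'-(n+n'+n''+3).
$$
We let $n$ range from $n_{\min}=\lceil g/(\log g)^2\rceil$ to the largest integer $n_{\max}$ for which $\ell\ge1$. For such an $n$, and for $\mathbf r=(r_1,\dots,r_s)$ with $0\le r_i<2^{b_i}$, consider the pencil of dimension $g-p$
$$
X=W_{n''}\cdot W_{n'}\cdot W_n\cdot E_\ell\cdot Z_{b_1,r_1}\cdots Z_{b_s,r_s}.
$$
The parameters of its factors are chosen from left to right, each very general with respect to the previous ones. The number
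$$
d_0(n,\mathbf r):=\Phi\big(P_X\cdot(x+x^{-1})^p\big)
$$
does not depend on these parameters. By Lemma~\ref{lm:blocks} no power of $x$ above $x^g$ occurs here. Together with Lemma~\ref{lm:coarse} this gives
\begin{equation}\label{eq:size}
\tfrac14\,2^pN(X)\le d_0(n,\mathbf r)\le\tfrac g2\,2^pN(X).
\end{equation}

\smallskip
\emph{Step 2: Proposition~\ref{prop:fine} applies to $X$.}
We start from the $10^{n''}$-dense pencil $W_{n''}$, and multiply by the other factors in order, using Lemma~\ref{lm:absorb}. We must check the condition $K'\le N$ each time.

Since $\log n''\sim\log g$ and $L=o(\log g)$, we have $10^{n'}\le n''!$ and $10^n\le n'!$. So the condition holds for $W_{n'}$ and $W_n$, and it clearly holds for $E_\ell$. The product of the first four factors has $N\ge2^{g-g'}$, while $2\Phi_{b_i}=2^{o(g)}$. So it holds for every $Z_{b_i,r_i}$ as well. Hence $X$ is $K$-dense, with
$$
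K=10^{n''}(n'+2)(n+2)(\ell+1)\,3^s\le2^k .
$$
Here we used $n''\le g/L^2$ and $10<2^4$. Also $\log N(X)=O(g\log g)$, so $N(X)\le2^{kJ}$. By Proposition~\ref{prop:fine}, every even integer $d$ with
\begin{equation}\label{eq:window}
0\le d_0(n,\mathbf r)-d\le2N(X)
\end{equation}
is the Gauss degree of a ppav of dimension $g$.

\smallskip
\emph{Step 3: the choice of $n$.}
For $\mathbf r=0$, Lemma~\ref{lm:blocks} gives
\begin{align*}
2^pN(X)&=2^{p+\ell}\prod_{a=n,n',n''}2(a+2)\,a!\ \prod_{i=1}^s2\Phi_{b_i}\\
&=2^{\,g-n-n'-n''+o(g)}\ n!\,n'!\,n''!\,.
\end{align*}
For $n=n_{\min}$ this is $2^{g+o(g)}$. For $n=n_{\max}$ we have $\ell\le3$, so $g-n-n'-n''=o(g/\log g)$ and $(n+n'+n'')!=g!\,2^{-o(g)}$. As $n'+n''=o(g)$, the multinomial coefficient $(n+n'+n'')!/(n!\,n'!\,n''!)$ is $2^{o(g)}$. By~\eqref{eq:size} we conclude that
$$
d_0(n_{\min},0)=2^{g+o(g)},\qquad d_0(n_{\max},0)=g!\,2^{-o(g)}.
$$
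Replacing $n$ by $n+1$ multiplies $N(X)$ by at most $g^3$, so $d_0(n+1,0)\le2g^4d_0(n,0)$.

Now let $d$ be an even integer in the range of the theorem. For large $g$ we have $d_0(n_{\min},0)<d\le d_0(n_{\max},0)$. Fix the least $n$ with $d_0(n,0)\ge d$, and put
$$
\Delta(\mathbf r):=\log\big(d_0(n,\mathbf r)/d\big).
$$
Then $0\le\Delta(0)\le\log(2g^4)$.

\smallskip
\emph{Step 4: the choice of $\mathbf r$.}
Start from $\mathbf r=0$. For $i=1,\dots,s$ in turn, raise $r_i$ to the largest value below $2^{b_i}$ for which $\Delta\ge0$. By Lemma~\ref{lm:coarse} one of two things happens. Either $r_i$ stops before $2^{b_i}-1$, and then $\Delta<\sigma(b_i)$ afterwards; or $r_i$ reaches $2^{b_i}-1$, and then $\Delta$ has decreased by at least $\rho(b_i)$.

Since $t\rho(20)>\log(2g^4)$, the first case occurs for some $i\le t$. So $\Delta<\sigma(b_t)$ after the first $t$ moves. By~\eqref{eq:overlap} and induction, the first case then occurs at every later move. At the end we have $0\le\Delta<\sigma(b_s)\le2\cdot4^{-p}$. Using~\eqref{eq:size} we get
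$$
0\le d_0(n,\mathbf r)-d\le\Delta\cdot d_0(n,\mathbf r)\le g\,2^{-p}N(X)\le2N(X).
$$
This is~\eqref{eq:window}, so $d$ is the Gauss degree of a ppav of dimension $g$. That ppav is indecomposable because $d>0$. It is isogenous to a product of elliptic curves because the abelian varieties underlying all our factors are.
\end{proof}

\begin{thebibliography}{CGS17}

\bibitem[An58]{Andreotti}
A.~Andreotti, \emph{On a theorem of Torelli}, Amer. J. Math. \textbf{80} (1958), 801--828.

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[Ch92]{Chmutov}
S.~V. Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem[CGS17]{CGS}
G.~Codogni, S.~Grushevsky and E.~Sernesi, \emph{The degree of the Gauss map of the theta divisor}, Algebra Number Theory \textbf{11} (2017), 983--1001; arXiv:1608.02686.

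\bibitem[CK22]{CK}
G.~Codogni and T.~Kr\"amer, \emph{Semicontinuity of Gauss maps and the Schottky problem}, Math. Ann. \textbf{382} (2022); arXiv:2010.00053.

\bibitem[De88]{Debarre}
O.~Debarre, \emph{Sur les vari\'et\'es ab\'eliennes dont le diviseur th\^eta est singulier en codimension 3}, Duke Math. J. \textbf{57} (1988), 221--273.

\bibitem[Go94]{Goryunov}
V.~V. Goryunov, \emph{Symmetric quartics with many nodes}, in: Singularities and bifurcations, Adv. Soviet Math. \textbf{21}, Amer. Math. Soc., 1994, 147--161.

\bibitem[HLP00]{HLP}
E.~Howe, F.~Lepr\'evost and B.~Poonen, \emph{Large torsion subgroups of split Jacobians of curves of genus two or three}, Forum Math. \textbf{12} (2000), 315--364.

\bibitem[Po23a]{Po1}
C.~Podelski, \emph{The Gauss map on theta divisors with transversal $\mathrm A_1$ singularities}, arXiv:2309.09885.

\bibitem[Po23b]{Po2}
C.~Podelski, \emph{The Gauss map for bielliptic Prym varieties}, arXiv:2311.13521.

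\bibitem[vS93]{vS}
D.~van Straten, \emph{A quintic hypersurface in $\PP^4$ with 130 nodes}, Topology \textbf{32} (1993), 857--864.

\bibitem[Va86]{Varley}
R.~Varley, \emph{Weddle's surfaces, Humbert's curves, and a certain 4-dimensional abelian variety}, Amer. J. Math. \textbf{108} (1986), 931--951.

\bibitem[Ve01]{Verra}
A.~Verra, \emph{The degree of the Gauss map for a general Prym theta-divisor}, J. Algebraic Geom. \textbf{10} (2001), 219--246.

\end{thebibliography}

\end{document}
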